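\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Bicanonical base points for $K^2=3$]{The bicanonical system of a surface with $K^2=3$ has at most two base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Reider, the bicanonical system of a minimal surface of general type can have base points only if $K^2\le 4$. We prove that for $K^2=3$ it has at most two base points. Moreover, two simple base points force the Picard group to have $2$-torsion.

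The bound is sharp. It is attained by a $4$-dimensional family of surfaces with fundamental group $\Z_2\times\Z_4$, whose bicanonical map is birational onto a surface of degree $10$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a minimal complex surface of general type. The base points of its pluricanonical systems have been studied since the work of Bombieri, and the most delicate case is that of the bicanonical system. The following statement collects results of Reider \cite{Rei} and of several other authors.

\begin{thm*}[{see \cite[Theorem 3.8]{BCP}}]
If $K_S^2\ge5$ or $p_g(S)>0$, then $|2K_S|$ is base point free.
\end{thm*}

If $p_g=0$ and $K_S^2=1$, then $|2K_S|$ is a pencil with base points. For $K_S^2=2$ there are examples with two base points \cite{MP08}. For $K_S^2=3,4$, Weng \cite{Wen} conjectured that there are no base points. In the case $K_S^2=4$, Langer \cite{Lan} excluded fixed components, and Catanese--Tovena \cite{CT} and Kotschick \cite{Kot} related base points to representations of the fundamental group. Their approach uses that the rank $2$ bundle attached to a base point has $c_1^2=4c_2$, which fails for $K_S^2=3$.

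Favale and Pignatelli \cite[Theorem 1]{FP} found surfaces with $p_g=0$ and $K_S^2=3$ on which a \emph{twisted} bicanonical system $|2K_S+\eta|$, with $\eta$ of order $2$, has two base points. They asked whether $|2K_S|$ itself can have base points, and whether their number can be odd. This leads to the following question.

\begin{question}
How many base points can the bicanonical system of a minimal surface of general type with $K_S^2=3$ have?
\end{question}

Our main result is the optimal upper bound, with no further assumption on the surface.

\begin{thm}\label{thm1}
Let $S$ be a minimal surface of general type with $K_S^2=3$. Then the base locus of $|2K_S|$ consists of at most two points.
\end{thm}

Our second result relates the number of base points to the torsion subgroup $\Tors(S)$ of $\Pic(S)$. A base point is \emph{simple} if the bicanonical sections generate its maximal ideal.

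\begin{thm}\label{thm2}
Let $S$ be as in Theorem \ref{thm1}. If $|2K_S|$ has two simple base points, then the order of $\Tors(S)$ is even. If it has exactly one base point, then this order is not divisible by $4$.
\end{thm}

Our last result shows that Theorem \ref{thm1} is sharp. In particular, the twist in \cite[Theorem 1]{FP} can be removed by passing to a different family.

\begin{thm}\label{thm3}
There is a family, with $4$ moduli, of surfaces with $K_S$ ample, $p_g=0$, $K_S^2=3$ and $\pi_1\cong\Z_2\times\Z_4$, such that $|2K_S|$ has exactly two base points, both simple. Their bicanonical map is birational onto a surface of degree $10$ in $\PP^3$.
\end{thm}

Theorem \ref{thm1} counts distinct points. We do not determine the maximal length of the base scheme, nor whether exactly one base point can occur.

As in \cite{Rei}, we attach a rank $2$ bundle $E_p$ to each base point $p$. The main idea is to compare the bundles of two base points $p,q$. The bundle $S^2E_p\otimes E_q(-K_S)$ is its own Serre dual, and for $K_S^2=3$ its Euler characteristic is $1$. So it has a section, and the covariants of this section are bicanonical curves with special singularities at $p$ or $q$.

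\medskip
The paper is organized as follows.

In section \ref{bundle} we study the bundles $E_p$ and their restrictions to bicanonical curves.

In sections \ref{odd} and \ref{even} we prove Theorems \ref{thm1} and \ref{thm2}, first for surfaces without $2$-torsion (Proposition \ref{propodd}) and then for the others (Propositions \ref{propeven} and \ref{propfour}).

Section \ref{family} is independent of the previous ones. It proves Theorem \ref{thm3}, which we split into Propositions \ref{propfam}, \ref{propbp} and \ref{propbir}.

\section{The vector bundle of a base point}\label{bundle}

In sections \ref{bundle}--\ref{even}, $S$ is a minimal surface of general type with $K^2=3$, where $K=K_S$, and $|2K|$ has a base point. Then $p_g(S)=0$, so $H^1(\OO_S)=0$ and $V:=H^0(2K)$ has dimension $4$. We write $\equiv$ for numerical equivalence. We will use three known results.
\begin{itemize}
\item[(A)] Every finite \'etale cover of $S$ is regular \cite[Theorem 1.2]{MP07}. In particular $h^0(K+\tau)=1$ for all $0\ne\tau\in\Tors(S)$.
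\item[(B)] $S$ has no genus $2$ fibration (\cite{Xia}, see also \cite[\S2]{MP02}).
\item[(C)] The canonical system of a numerically $2$-connected Gorenstein curve other than $\PP^1$ is base point free \cite[Theorem 3.3]{CFHR}.
\end{itemize}

By the Serre correspondence \cite[Theorem 5.1.1]{HL}, a point $p$ is a base point of $|2K|$ if and only if there is an extension
\[0\to\OO_S\xrightarrow{s_p}E_p\to\m_p(K)\to0\]
with $E_p$ locally free. Then $\det E_p=K$, $c_2(E_p)=1$, $\chi(E_p)=1$, $H^0(E_p)=\C s_p$ and $H^0(E_p(-K))=0$. Since $H^0(K)=H^1(K)=0$, every $\phi\in V$ has a unique lift $\phi_p\in H^0(E_p(K))$ with $s_p\wedge\phi_p=\phi$.

\begin{lem}\label{stable}
Every saturated line subsheaf $N\subset E_p$ has either $KN<0$ or $N\equiv0$. No base point lies on a $(-2)$-curve.
\end{lem}

\begin{proof}
We have $N(K-N)\le c_2(E_p)=1$. Since $N(K-N)$ is even, the Hodge index theorem gives $KN\le N^2\le (KN)^2/3$. So $KN<0$, or $N\equiv 0$, or $KN\ge3$. In the last case $N\to\m_p(K)$ is nonzero, so $K-N$ is a nonzero sum of $(-2)$-curves. Then $N(K-N)=-(K-N)^2>0$, a contradiction.

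If $p$ lies on a $(-2)$-curve $R$, then $s_p|_R$ has one simple zero, so $E_p$ surjects onto $\OO_R(-1)$. The kernel has $c_1=K-R$ and $c_2=0$, so $c_1^2-4c_2=1$. By Bogomolov's theorem \cite[Theorem 7.3.3]{HL} it contains a line bundle $N$ with $2KN\ge K(K-R)=3$. The saturation of $N$ contradicts the first part.
\end{proof}

Let $0\neq\phi\in V$ and let $C$ be its divisor, which may be nonreduced. Then $H^0(C,2K)=V/\phi$ and $\omega_C=3K|_C$. On $C\setminus p$ we can write
\[\phi_p=\sigma_p\,s_p,\qquad \sigma_p\in H^0(C\setminus p,K).\]
We suppress the dependence of $\sigma_p$ on $\phi$. A section defined off finitely many points of $C$ is called \emph{regular} if it extends to $C$; the extension is unique because $C$ has no embedded points.

Choose local coordinates at $p$ and a frame in which $s_p=(x,y)$ and $\phi_p=(a,b)$, so that $\phi=xb-ya$. Then $x\sigma_p=a$ and $y\sigma_p=b$ are regular. If $\sigma_p$ were regular, equal to $g$, then $a=xg$ and $b=yg$ modulo $\phi$, giving $\phi\in\m_p\phi$, which is absurd. So, for $g\in\OO_{C,p}$,
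\begin{equation}\label{pole}
g\sigma_p \text{ is regular at } p\iff g(p)=0.
\end{equation}
Moreover $H^1(\m_p\OO_C)=H^1(\OO_C)$, so $\Hom(\m_p\OO_C,\omega_C)=H^0(\omega_C)$ by duality. In other words, for $\psi\in H^0(C\setminus p,\omega_C)$,
\begin{equation}\label{res}
\m_p\psi \text{ is regular}\ \Longrightarrow\ \psi\text{ is regular}.
\end{equation}

We define
\[M_p:=H^0(\m_p^2(2K)),\qquad L_p:=\{\phi\in V\mid \sigma_p^2\text{ is regular}\}\cup\{0\}.\]
For distinct base points $p,q$, the value $\lambda_{pq}(\phi):=\sigma_q(p)$ is a linear function of $\phi\in V$. By \eqref{pole},
\begin{equation}\label{prod}
\sigma_p\sigma_q\text{ is regular}\iff\lambda_{pq}(\phi)=\lambda_{qp}(\phi)=0.
\end{equation}

\begin{lem}\label{local}
$L_p$ is a linear subspace of $M_p$. It consists of the $\phi\in M_p$ whose quadratic part at $p$ is a square, possibly zero. If $q\ne p$ is a base point, then $\lambda_{qp}$ vanishes on $L_p$. If moreover $L_p\ne M_p$, then $\lambda_{pq}$ also vanishes on $L_p$.
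\end{lem}

\begin{proof}
If $C$ is smooth at $p$, then $\sigma_p^2$ has a pole. So $L_p\subset M_p$.

Let $\phi\in M_p$. Locally $\phi_p=Ps_p$ for a $2\times2$ matrix $P$, and $P(p)$ depends linearly on $\phi$. By the Cayley--Hamilton theorem,
\[\sigma_p^2=(\tr P)\sigma_p-\det P,\qquad \sigma_p^3=\big((\tr P)^2-\det P\big)\sigma_p-\tr P\det P.\]
The first equation and \eqref{pole} show that $L_p$ is the kernel of the linear form $\tr P(p)$ on $M_p$. The second, with \eqref{res}, gives $\det P(p)=(\tr P(p))^2$. The quadratic part of $\phi=s_p\wedge Ps_p$ therefore has discriminant
\[(\tr P(p))^2-4\det P(p)=-3(\tr P(p))^2.\]
This proves the description of $L_p$.

If $\phi\in L_p$, then $\sigma_p^2\in V/\phi$ vanishes at the base point $q$. So $\lambda_{qp}(\phi)=0$.

Finally, for $\phi\in M_p$ consider $\sigma_p^2\sigma_q$, a section of $\omega_C$ off $p$ and $q$. It is regular at $p$ if and only if $\tr P(p)\lambda_{pq}(\phi)=0$, and regular at $q$ if and only if $\lambda_{qp}(\phi)=0$. By \eqref{res} these two conditions are equivalent. Hence $L_p\cup(M_p\cap\ker\lambda_{pq})$ is a linear space, so one of these two subspaces contains the other. If $L_p$ is a hyperplane of $M_p$, it follows that $L_p\subset\ker\lambda_{pq}$.
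\end{proof}

Let now $p,q$ be base points, possibly equal. Using the wedge product, we view $\beta\in H^0(E_p\otimes E_q)$ as a bilinear form $E_p\times E_q\to 2K$, and we set
\[\ell(\beta):=\beta(s_p,s_q)\in V,\qquad\Delta(\beta):=-\det\beta\in V.\]
For $p=q$ these forms are symmetric, since $H^0(K)=0$, and we write $U_p:=H^0(S^2E_p)$. For $u\in U_p$ and $c\in\C$ we have
\begin{equation}\label{shift}
\ell(u+cs_p^2)=\ell(u),\qquad \Delta(u+cs_p^2)=\Delta(u)-c\,\ell(u).
\end{equation}

\begin{lem}\label{forms}
\begin{itemize}
\item[i)] $\sigma_p\sigma_q$ is regular if and only if $\phi=\ell(\beta)$ for some $\beta\in H^0(E_p\otimes E_q)$. In this case $\sigma_p\sigma_q=\Delta(\beta)|_C$.
\item[ii)] $\ell\colon U_p\to L_p$ is surjective with kernel $\C s_p^2$.
\item[iii)] Let $q\ne p$ and $u\in U_p$. Then $u(q)$ is a multiple of $s_p^2(q)$. If $u(q)=0$, then $\Delta(u)\in M_q$. If moreover $\ell(u)\in M_q$, then $\Delta(u)\in L_q$.
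\end{itemize}
\end{lem}

\begin{proof}
If $\ell(\beta)=\phi$, the uniqueness of the lifts gives $\beta(v,s_q)=v\wedge\phi_p$ and $\beta(s_p,v)=v\wedge\phi_q$. Away from $p$ and $q$, take frames beginning with $s_p$ and $s_q$ and inducing the same frame of $K$. The matrix of $\beta|_C$ is then $\left(\begin{smallmatrix}0&-\sigma_q\\-\sigma_p&*\end{smallmatrix}\right)$, so $\Delta(\beta)|_C=\sigma_p\sigma_q$. Conversely, if $\sigma_p\sigma_q=d|_C$ with $d\in V$, take $\beta=(\phi_p\otimes\phi_q-d\,s_p\otimes s_q)/\phi$. This proves i).

If $\ell(u)=0$, then $u(s_p,\cdot)=0$. So $u=cs_p^2$ with $c$ regular on $S\setminus p$, hence constant. With i), this proves ii).

Near $q$ write $u=\left(\begin{smallmatrix}\ell(u)&b\\b&c\end{smallmatrix}\right)$ in a frame beginning with $s_p$. Both $\ell(u)$ and $\Delta(u)=b^2-\ell(u)c$ vanish at $q$, so $b(q)=0$. If also $c(q)=0$, then $\Delta(u)\in\m_q^2$. If moreover $\ell(u)\in\m_q^2$, then $\Delta(u)=b^2$ modulo $\m_q^3$, and we apply Lemma \ref{local}.
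\end{proof}

Choosing $\beta$ linearly in $\phi$, we obtain a homogeneous quadratic map $\Delta_{pq}$ from the image of $\ell$ to $V$, with $\Delta_{pq}(\phi)|_C=\sigma_p\sigma_q$. We write $\Delta_p\colon L_p\to V$ for $\Delta_{pp}$.

\section{Surfaces without $2$-torsion}\label{odd}

In this section we assume that $\Tors(S)$ has odd order and that $|2K|$ has at least two base points.

\begin{lem}\label{nil}
Let $p$ be a base point. Then $\sigma_p^2\ne0$ for every $0\ne\phi\in L_p$. No nonzero subspace $L\subset L_p$ satisfies $\Delta_p(L)\subset L$.
\end{lem}

\begin{proof}
If $\sigma_p^2=0$, then $\phi$ divides $\phi_p^2$. So $2B\ge C$, where $B$ is the divisorial part of the zero scheme of $\phi_p$. The saturated subsheaf $B-K\subset E_p$ has $K(B-K)\ge0$, so $B\equiv K$ by Lemma \ref{stable}, and therefore $2B=C$. As $p_g=0$, the class $B-K$ has order $2$, a contradiction.

A homogeneous quadratic map $L\to L$ either has a nontrivial zero or defines an endomorphism of $\PP(L)$, which has a fixed point. In both cases $\Delta_p(\phi)\in\C\phi$ for some $\phi\ne0$, which means that $\sigma_p^2=0$.
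\end{proof}

The next lemma is the key step.

\begin{lem}\label{key}
Let $p\ne q$ be base points. There are $\phi\in L_p$, $\theta\in U_p$ and $\vartheta\in U_q$ such that, setting $e=\ell(\theta)\in L_p$ and $d=\ell(\vartheta)\in L_q$,
\begin{itemize}
\item[i)] $\phi$ and $e$ are linearly independent, and $d\ne0$;
\item[ii)] on the divisor of $\phi$ we have $d=\sigma_p^2$ and $e=-\sigma_p\sigma_q$;
\item[iii)] $\Delta(\theta)=\Delta(\vartheta)$;
\item[iv)] if $\phi\notin M_q$, then $\Delta(\theta)\in M_q$.
\end{itemize}
In particular $\dim L_p\ge2$ for every base point $p$.
\end{lem}

\begin{proof}
The bundle $S^2E_p\otimes E_q(-K)=\ad E_p\otimes E_q$ is its own Serre dual. Since $c_2(\ad E_p)=4-K^2=1$, its Euler characteristic is $3\chi(E_q)-2=1$. So it has a section $T\ne0$, which we view as a symmetric form on $E_p$ with values in $E_q(K)$. In local frames write
\[T=\begin{pmatrix}A_0&A_1\\A_1&A_2\end{pmatrix},\]
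where the $A_i$ are local sections of $E_q$. We define
\[u:=s_q\wedge T,\quad
\theta:=\begin{pmatrix}A_0\wedge A_1&\frac12A_0\wedge A_2\\[2pt] \frac12A_0\wedge A_2&A_1\wedge A_2\end{pmatrix},\quad
\vartheta:=A_1^2-A_0A_2 .\]
The forms $\theta$ and $\vartheta$ are the Jacobian and the discriminant of a pencil of binary quadratic forms. They do not depend on the frames, and $u,\theta\in U_p$, $\vartheta\in U_q$. Expanding, we find
\[\Delta(\theta)=\tfrac14(A_0\wedge A_2)^2-(A_0\wedge A_1)(A_1\wedge A_2)=\Delta(\vartheta),\]
which is iii). The identity
\[(A_0\wedge A_1)A_2-(A_0\wedge A_2)A_1+(A_1\wedge A_2)A_0=0\]
shows that $\theta$ and $u$ are orthogonal for the quadratic form $\Delta$.

Set $\phi:=\ell(u)$, so that $T(s_p,s_p)=\phi_q$. Suppose that $\phi=0$. Then $T(s_p,s_p)=0$, so $T=s_p\cdot g$ with $g\in H^0(E_p\otimes E_q(-K))=\Hom(E_q,E_p)$. The section $g(s_q)\in\C s_p$ vanishes at $q$, so it is zero. Hence $g$ factors through $\m_q(K)$, and $g=0$ because $H^0(E_p(-K))=0$. This contradiction shows that $\phi\neq0$.

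We have $d=\Delta(u)$, so $d|_C=\sigma_p^2$. In a frame beginning with $s_p$ we have $A_0=\sigma_qs_q$ and $s_q\wedge A_1=-\sigma_p$ on $C$. So $e|_C=-\sigma_p\sigma_q$, which proves ii).

By Lemma \ref{nil} at $p$ we have $d\notin\C\phi$. By the same lemma at $q$ we have $\Delta(\vartheta)\ne0$, so $\theta\ne0$. If $e=c\phi$ for some $c\in\C$, then $\theta=cu+c's_p^2$ for some $c'\in\C$. The orthogonality and \eqref{shift} give $cd-\frac12c'\phi=0$, so $c=c'=0$, a contradiction. This proves i).

Finally, use a frame beginning with $s_p$ near $q$. By Lemma \ref{forms} iii), $A_0\wedge A_1$ and $A_0\wedge A_2$ vanish at $q$. If $\phi=s_q\wedge A_0$ is not in $M_q$, then $A_0(q)\ne0$, so $A_1\wedge A_2$ also vanishes at $q$. Thus $\theta(q)=0$, which gives iv).
\end{proof}

\begin{lem}\label{quadric}
The map $S^2V\to H^0(4K)$ is injective. Consequently so is $S^2(V/\phi)\to H^0(C,4K)$, for every $\phi\neq0$.
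\end{lem}

\begin{proof}
A quadratic relation has rank $3$ or $4$. So $V\supset z\Lambda_1\Lambda_2$, where the $\Lambda_i\subset H^0(F_i)$ are $2$-dimensional spaces without fixed part and $0\ne z\in H^0(2K-F_1-F_2)$. In the rank $3$ case $\Lambda_1=\Lambda_2$.

We have $KF_i>0$ and $0\le 3F_i^2\le(KF_i)^2$, and $F_i^2+KF_i$ is even. If $KF_i\le2$, then $KF_i=2$ and $F_i^2=0$, contradicting (B). So $KF_1=KF_2=3$, and $z$ vanishes only on $(-2)$-curves. If $F_i^2=3$, then $F_i\equiv K$, contradicting (A) or $p_g=0$. So $F_i^2=1$, and each $\Lambda_i$ has exactly one base point, which is simple. By Lemma \ref{stable} the base points of $|2K|$ are among these two. So they are the base point $p$ of $\Lambda_1$ and the base point $q\ne p$ of $\Lambda_2$.

In particular $p$ is a simple base point of $|2K|$. So $\dim M_p=2$, and $L_p=M_p$ by Lemma \ref{key}. If $0\ne g\in\Lambda_2$ vanishes at $p$, then $M_p=zg\Lambda_1$. The quadratic parts of all these sections are squares, so $g\in\m_p^2$ and $L_p\subset\m_p^3$. The quadratic part of $\ell(u)$ at $p$ is the form $u(p)$, so every $u\in U_p$ vanishes at $p$. Hence $\Delta_p(L_p)\subset M_p=L_p$, contradicting Lemma \ref{nil}.

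The last claim follows because the kernel of $H^0(4K)\to H^0(C,4K)$ is $\phi V$.
\end{proof}

\begin{lem}\label{skew}
Let $p\ne q$ be base points. Then $\dim L_p=2$ and $V=L_p\oplus L_q$. Moreover $L_p\ne M_p$ or $L_q\ne M_q$.
\end{lem}

\begin{proof}
Let $L:=L_p\cap L_q$ and $0\ne\phi\in L$. By Lemma \ref{forms} iii) and \eqref{shift}, $\Delta_p(\phi)\in L_q$ and $\Delta_q(\phi)\in L_p$. By Lemma \ref{local} and \eqref{prod}, $\sigma_p\sigma_q$ is regular. By Lemma \ref{quadric}, the relation
\[(\sigma_p^2)\cdot(\sigma_q^2)=(\sigma_p\sigma_q)^2\]
holds in the symmetric algebra of $V/\phi$. By unique factorization, the nonzero vectors $\sigma_p^2,\sigma_q^2\in V/\phi$ are proportional. So $\Delta_p(\phi)\in L_p$ as well. Thus $\Delta_p(L)\subset L$, and $L=0$ by Lemma \ref{nil}. The first claim now follows from Lemma \ref{key}.

Suppose that $L_p=M_p$ and $L_q=M_q$, and use the notation of Lemma \ref{key}. Then $\phi\notin M_q$, so $\Delta(\vartheta)=\Delta(\theta)\in M_q$. Choose $c$ such that $\vartheta'=\vartheta+cs_q^2$ vanishes at $p$. Then $\Delta(\vartheta')=\Delta(\vartheta)-cd$ lies in $M_p\cap M_q=0$, whereas $\ell(\vartheta')=d\ne0$. This contradicts Lemma \ref{nil}.
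\end{proof}

\begin{prop}\label{propodd}
If $\Tors(S)$ has odd order, then $|2K|$ has at most two base points, and at most one simple base point.
\end{prop}

\begin{proof}
We may assume that there are at least two base points. A simple base point $p$ has $\dim M_p=2$, so $L_p=M_p$. The second claim therefore follows from Lemma \ref{skew}.

Suppose that $p,q,r$ are three distinct base points. By Lemma \ref{skew} we may assume that $L_p\ne M_p$ and $L_q\ne M_q$. By Lemma \ref{local}, $\lambda_{pq}$ vanishes on both $L_p$ and $L_q$, hence on $V$. In the same way
\[\lambda_{pq}=\lambda_{pr}=\lambda_{qp}=\lambda_{qr}=0.\]
So for every $\phi$ the product $\sigma_p\sigma_q$ belongs to $V/\phi$, and hence it vanishes at $r$. This means that $\lambda_{rp}\lambda_{rq}=0$. Exchanging $p$ and $q$ if necessary, we may assume that $\lambda_{rq}=0$.

Now let $0\ne\phi\in L_p$. Then also $\lambda_{rp}(\phi)=0$, so the four factors in
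\[(\sigma_p^2)\cdot(\sigma_q\sigma_r)=(\sigma_p\sigma_q)\cdot(\sigma_p\sigma_r)\]
all belong to $V/\phi$. By Lemma \ref{quadric} and unique factorization, $\sigma_p\sigma_j\in\C\sigma_p^2$ for $j=q$ or $j=r$. So $L_p$ is the union of the two closed subsets
\[\{\phi\in L_p\mid \phi\wedge\Delta_p(\phi)\wedge\Delta_{pj}(\phi)=0\},\qquad j=q,r,\]
and hence it equals one of them. For this $j$, apply Lemma \ref{key} to the pair $(p,j)$. By part ii), the resulting $\phi,e,d$ are linearly dependent. But $\phi,e$ is a basis of $L_p$ and $0\ne d\in L_j$. This contradicts Lemma \ref{skew}.
\end{proof}

\section{Surfaces with $2$-torsion}\label{even}

In this section we fix $\eta\in\Pic(S)$ of order $2$ and an isomorphism $\eta^{\otimes2}\cong\OO_S$. By (A), $|K+\eta|$ consists of a single curve $D$, of arithmetic genus $4$. Being nef and big, $D$ is $1$-connected. For a decomposition $D=D'+D''$ the number $D'D''=D'(K-D')$ is even, so $D$ is $2$-connected. By (C), $|\omega_D|$ is base point free.

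\begin{lem}\label{fp}
For each base point $p$ there are a base point $p'$ and a generically invertible section $f_p\in H^0(D\setminus p,\eta)$ with the following properties.
\begin{itemize}
\item[i)] $p\in D$, and $\m_pf_p$ is regular but $f_p$ is not.
\item[ii)] If $D$ is singular at $p$, then $p'=p$.
\item[iii)] If $p'=p$, there is a traceless isomorphism $\iota\colon E_p\to E_p\otimes\eta$ with $\iota^2=1$. Moreover $p$ is an ordinary node of $D$, $f_p^2=1$, and $f_p$ has opposite values on the two branches at $p$.
\end{itemize}
\end{lem}

\begin{proof}
The bundle $E_p\otimes\eta$ is its own Serre dual and has $\chi=1$, so it has a section $s'\ne0$. By Lemma \ref{stable}, $s'$ has no divisorial zeros. So it vanishes at a single reduced point $p'$, which is a base point by the Serre correspondence. As $H^0(\eta)=0$, we have $s_p\wedge s'\ne0$, so this section defines $D$. We define $f_p$ by $s'=f_ps_p$ on $D\setminus p$. Then i) is proved as \eqref{pole}. If $s'(p)\ne0$, then $s_p\wedge s'\notin\m_p^2$, which proves ii).

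Let $p'=p$. The space $\Ext^1(\m_p(K),\OO_S)=H^1(\m_p(2K))^\vee$ has dimension $1$, so there is an isomorphism $\iota$ with $\iota s_p=s'$. Its trace lies in $H^0(\eta)=0$ and its determinant is constant. After rescaling $s'$ we have $\iota^2=1$. In a local frame with $\iota=\operatorname{diag}(1,-1)$, write $s_p=(x,y)$. Then $D=\{xy=0\}$, and $f_p$ equals $1$ on one branch and $-1$ on the other.
\end{proof}

\begin{prop}\label{propeven}
If $\Tors(S)$ has even order, then $|2K|$ has at most two base points.
\end{prop}

\begin{proof}
Suppose that $p,q,r$ are three distinct base points. We first show that they are nodes of $D$.

Let $W$ be the image of $V$ in $H^0(D,2K)$. It has dimension $3$ by (A). Both $f_pW$ and $f_qW$ are $3$-dimensional subspaces of $H^0(\omega_D)$ vanishing at $r$. Since $|\omega_D|$ is free, they coincide.

Assume that $D$ is smooth at $p$, and let $\Gamma$ be its component through $p$. By Lemma \ref{stable}, $\omega_D$ has positive degree on $\Gamma$, so the restriction of $H^0(\omega_D)$ to $\Gamma$ has dimension at least $2$. Hence the hyperplane $f_qW$ does not vanish on $\Gamma$, and neither does $W$. At $p$ the section $f_p$ has a pole and $f_q$ is regular. So $f_pW$ and $f_qW$ have different minimal orders of vanishing at $p$, a contradiction.

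Therefore Lemma \ref{fp} iii) applies to $p$, $q$ and $r$. The function $f_pf_q$ is locally constant on $D\setminus\{p,q\}$, and it changes sign across $p$ and across $q$. The same holds for the other two pairs. Consider the connected graph whose vertices are the connected components of $D\setminus\{p,q,r\}$ and whose edges are $p,q,r$. The sign changes show that it has no loops and that any two edges disconnect it. No single edge disconnects it, since $D$ is $2$-connected. So the graph is a triangle, and
\[D=D_1+D_2+D_3,\qquad D_iD_j=1\quad (i\ne j),\]
where the $D_i$ meet only at $p,q,r$. By Lemma \ref{stable} we have $KD_i\geq1$. Hence $KD_i=1$ and $D_i^2=-1$.

Let $\tilde S\to S$ be the \'etale double cover given by $\eta$, with involution $\kappa$ and canonical class $\tilde K$. Then $\chi(\OO_{\tilde S})=2$ and $p_g(\tilde S)=1$. The section $f_p$ splits the cover over $D\setminus p$ and changes sheet at $p$. So the unique canonical divisor of $\tilde S$ is a hexagon
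\[\tilde D=\sum_{j\in\Z_6}B_j,\qquad B_j^2=-1,\quad B_jB_{j+1}=1,\quad\kappa B_j=B_{j+3},\]
in which nonadjacent sides are disjoint. Set $N_j:=B_{j-1}+B_j+B_{j+1}$. Then $N_jB_k$ equals $1$ if $j-k$ is even, and $0$ otherwise. So $N_j^2=1$ and $\tilde KN_j=3$, and the Hodge index theorem gives $N_0\equiv N_2\equiv N_4$. These three divisors are pairwise not linearly equivalent, since $h^0(N_j)\le p_g(\tilde S)=1$. Their differences lie in the group
\[\mathcal T:=\{\tau\in\Tors(\tilde S)\mid\kappa^*\tau=-\tau\}.\]

We claim that $\mathcal T$ has order $3$. For $\tau\in\mathcal T$, the class $N_0+\tau$ has $\chi=1$ and its Serre dual is $\kappa^*(N_0+\tau)$. So it contains an effective divisor $N$, and $N+\kappa N=\tilde D$. Each $D_i$ has exactly one component which is not a $(-2)$-curve, and this component has multiplicity $1$. Thus $N$ contains exactly one of its two lifts. Let $N'$ be the sum of the three corresponding $B_j$. Then $N-N'$ is supported on $(-2)$-curves of $\tilde D$.

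Such a curve $R$ lies in one $B_j$ and, by Lemma \ref{stable}, it is disjoint from the others. Since $\tilde DR=0$, it is orthogonal to every $B_k$, and hence to $N\equiv N_0$ and to $N'$. By negative definiteness, $N=N'$. So $N$ is one of the $N_j$, or $B_0+B_2+B_4$, or $B_1+B_3+B_5$. Among these only $N_0,N_2,N_4$ are numerically equivalent to $N_0$. This proves the claim.

It follows that $\tau:=N_2-N_0\sim N_4-N_2\sim N_0-N_4$. Since $\tilde K\sim N_j+N_{j+3}$, the system $|\tilde K+\tau|$ contains
\[N_0+N_1,\qquad N_2+N_3,\qquad N_4+N_5.\]
The side $B_3$ is contained in the last two divisors but not in the first, and similarly for the other pairs. So the three sections are independent, and $h^0(\tilde K+\tau)\ge3>\chi(\tilde K+\tau)$. Then $h^1(-\tau)\ne0$, so the triple cover of $\tilde S$ given by $\tau$ is irregular. This contradicts (A).
\end{proof}

\begin{prop}\label{propfour}
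If $|2K|$ has exactly one base point $p$, then the order of $\Tors(S)$ is not divisible by $4$.
\end{prop}

\begin{proof}
For every $\eta$ of order $2$ we have $p'=p$, so Lemma \ref{fp} gives an isomorphism $\iota_\eta$. If $\Tors(S)\supset\Z_2^2$, the three $\iota_\eta$ are nowhere isotropic for the trace form, and they are pairwise orthogonal since $H^0(\eta+\eta')=0$ for $\eta\ne\eta'$. Then $\ad E_p$ is a sum of torsion line bundles, contradicting $c_2(\ad E_p)=1$.

If $\eta=2\tau$, then $E_p\otimes\tau$ is its own Serre dual and has $\chi=1$, so it has a section $v\ne0$. Since $v\wedge\iota_\eta v\in H^0(K)=0$, we have $\iota_\eta v=gv$ for a rational section $g$ of $\eta$ with $g^2=1$. Then $\eta$ is trivial, a contradiction.
\end{proof}

This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section{A bicanonical system with two base points}\label{family}

As in \cite{BFNP}, our surfaces are free quotients of ample divisors in a Calabi--Yau threefold. Here the threefold is one of Schoen's fibre products \cite{Sch}. The construction was suggested by the case of an elliptic quotient with three double fibres in Rito's list of involutions \cite{Rit}.

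We use affine coordinates $(t,a,b)$ on $(\PP^1)^3$. For general $c_0,\dots,c_4\in\C$ set
\[f(t,a):=\alpha(t)a^4+(c_1t^2+c_0t+c_1)a^2+\alpha'(t),\]
where $\alpha(t):=c_3t^2+c_2t+c_4$ and $\alpha'(t):=c_4t^2+c_2t+c_3$. Then
\[f(t,-a)=f(t,a)=t^2a^4f(1/t,1/a).\]
Let $X\to(\PP^1)^3$ be the bidouble cover
\[y^2=f(t,a),\qquad z^2=f(-t,b),\]
where $y$ and $z$ are fibre coordinates on $\OO(1,2,0)$ and $\OO(1,0,2)$. Let $Z=\{t=ab\}$, a del Pezzo surface of degree $6$ in $|\OO(1,1,1)|$, and let $Y\subset X$ be its preimage. The automorphisms
\begin{align*}
g&\colon(t,a,b,y,z)\mapsto(-t,\ b,\ -a,\ z,\ -y),\\
h&\colon(t,a,b,y,z)\mapsto\Big(\frac1t,\ \frac1a,\ \frac1b,\ \frac{y}{ta^2},\ \frac{-z}{tb^2}\Big)
\end{align*}
commute and preserve $Y$. They generate a group $G\cong\Z_4\times\Z_2$.

\begin{prop}\label{propfam}
$Y$ is smooth and simply connected, and $G$ acts freely on it. The surface $S=Y/G$ has $K_S$ ample, $p_g=0$ and $K_S^2=3$. These surfaces depend on $4$ moduli.
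\end{prop}

\begin{proof}
The polynomials $f$ form a base point free system of bidegree $(2,4)$. So $R=\{y^2=f(t,a)\}$ and $R'=\{z^2=f(-t,b)\}$ are smooth rational elliptic surfaces over the $t$-line, with sections, and $X=R\times_{\PP^1}R'$. For $c_0=c_1=0$ and $\alpha=(t-2)^2$, the singular fibres of $R$ lie over $2,\frac12$ and those of $R'$ lie over $-2,-\frac12$. So for general $f$ the singular fibres of $R$ and $R'$ lie over disjoint sets, and $X$ is smooth. By the Hurwitz formula $K_X$ is trivial.

The fibration $X\to R$ has a section and a simply connected base, so $\pi_1(X)$ is generated by the fundamental group of a smooth fibre \cite[Lemma 1.5]{Nor}. We can choose this fibre in the preimage of a section of $R$. That preimage is isomorphic to $R'$, so $X$ is simply connected.

By Bertini's theorem the two branch curves of $Y\to Z$ are smooth and irreducible. Their classes are distinct, with intersection number $32$. For $f=t^2a^4+1$ they are given in the torus by $a^6b^2=-1$ and $a^2b^6=-1$, and they meet there transversally at $32$ points. So they are transversal for general $f$, and $Y$ is smooth. As $Y$ is ample on $X$, it is simply connected and $K_Y=\OO_Y(1,1,1)$ is ample. Moreover $K_Y^2=24$ and $p_g(Y)=h^0(\OO_X(1,1,1))-1=7$.

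The involutions of $G$ are $g^2$, $h$ and $g^2h$. At a fixed point of $g^2$ we have $a,b\in\{0,\infty\}$, and both fibre coordinates vanish. Then the even quartics $f(t,\cdot)$ and $f(-t,\cdot)$ both have a multiple root, which we have excluded. At a fixed point of $h$ or $g^2h$ we have $t=\pm1$ and $a^4=b^4=1$, and the involution acts by $(y,z)\mapsto(ty,-tz)$. So $yz=0$, which does not happen over these finitely many points for general $f$. Hence the action is free. It follows that $S$ is regular with $K_S^2=3$ and $\chi(\OO_S)=1$, so $p_g(S)=0$.

The canonical map of the universal cover $Y$ is $Y\to Z\subset\PP^6$. So $S$ determines the branch locus up to the normalizer of $G$ in $\operatorname{Aut}(Z)$. This normalizer is finite, since $h$ acts by inversion on $\operatorname{Aut}^0(Z)=(\C^*)^2$. Hence $S$ determines $(c_0:\dots:c_4)$ up to finitely many choices.
\end{proof}

\begin{prop}\label{propbp}
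$|2K_S|$ has exactly two base points, and both are simple.
\end{prop}

\begin{proof}
The isomorphism $\OO_Y(1,1,1)\cong K_Y$ is multiplication by the form $\Omega=da\wedge db/(yz)$, which satisfies $g^*\Omega=-\Omega$ and $h^*\Omega=-t^2\Omega$. Consider the following linearly independent sections of $\OO_Y(2,2,2)$:
\begin{align*}
\psi_0&=t^2,&\psi_2&=(a^2+b^2)(t^2+1),\\
\psi_1&=t^2a^2b^2+1,&\psi_3&=(1+t)by-(1-t)az.
\end{align*}
Using $t=ab$ we find $g^*\psi_i=\psi_i$ and $h^*\psi_i=t^{-4}\psi_i$. So the $\psi_i\Omega^2$ are invariant, and they form a basis of the $4$-dimensional space $H^0(2K_S)$.

Where $a$ and $b$ are both finite, $\psi_0=t^2$ and $\psi_1=t^4+1$ have no common zero. Applying $h$, the same holds where $a$ and $b$ are both nonzero. So the base points lie over the two lines $(a,b)=(0,\infty)$ and $(a,b)=(\infty,0)$ of $Z$. These lines are exchanged by $h$, and $gh$ acts on each of them by $t\mapsto-1/t$. Hence it suffices to consider the first line, for finite $t$.

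We use the coordinates $t$ and $v=1/b$ on $Z$, so that $a=tv$, and the fibre coordinate $w=zv^2$. In this chart the four sections are
\[t^2v^2,\quad (t^4+1)v^2,\quad (t^2v^4+1)(t^2+1),\quad v\big((1+t)y-t(1-t)w\big).\]
Their common zeros are given by $v=t^2+1=0$. There $y^2=-w^2=c_3-c_4+c_2t\ne0$, so $Y\to Z$ is \'etale, and
\[(1+t)y-t(1-t)w=(1+t)(y-w)\ne0.\]
So the base ideal is $(v,t^2+1)$. The base scheme on $Y$ therefore consists of $16$ reduced points, lying over $4$ points of $Z$. They form two $G$-orbits.
\end{proof}

\begin{prop}\label{propbir}
The bicanonical map $\varphi$ of $S$ is birational onto a surface $\Sigma\subset\PP^3$ of degree $10$.
\end{prop}

\begin{proof}
The map $(\psi_0:\psi_1:\psi_2)$ has degree $16$ on $Z$: its value gives four choices for $t=ab$, and each of them determines $a^2+b^2$. So it has degree $8$ on $S$. A general fibre is the image in $S$ of the four points of $Y$ over $(a,b)$ and of the four points over $(b,a)$. By Proposition \ref{propbp}, $\deg\varphi\cdot\deg\Sigma=12-2=10$. Hence $\deg\varphi\le2$.

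The function $\psi_3/\psi_0$ takes four distinct values on each of the two quadruples. If $\deg\varphi=2$, these two sets of values coincide. Comparing the sums of their squares, we find that
\[Q(a,b):=(1+t)^2b^2f(t,a)+(1-t)^2a^2f(-t,b)\]
is symmetric in $a$ and $b$. Using $ab=t$, we can write $Q=k(t)b^2+k(-t)a^2+k_0(t)$, where
\[k(t)=(1+t)^2\alpha'(t)+t^2(1-t)^2\alpha(-t).\]
But $k(t)-k(-t)=2(c_2+2c_3)(t-t^5)\neq0$. So $\deg\varphi=1$.
\end{proof}

\begin{remark}
The preimage in $Y$ of the line $v=0$ is an elliptic curve, and $\varphi$ contracts its image to $(0:0:1:0)$. So the normalization of $\Sigma$ has a singularity which is not canonical, and $\Sigma$ is not tacnodal in the sense of \cite{FP}. We do not know whether the tacnodal surfaces of \cite[Theorem 3]{FP} exist. By Theorem \ref{thm2}, such a surface with two distinct base points would have $2$-torsion.
\end{remark}

\end{document}
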